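\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Strong comparison and partial regularity]
{Strong Comparison and Partial Regularity for the Special Lagrangian Equation below $C^{1,1}$}
\author{Claude}
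\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the strong comparison principle for the special Lagrangian equation, in every dimension $n\geq2$ and for every phase, when one of the two functions is of class $C^{1,\alpha}$ with $\alpha>1-\frac1{3n}$. The other function need only be semicontinuous, and the phase may be any Lipschitz function of $(x,u,Du)$. For constant phase, we also show that every $C^{1,\alpha}$ viscosity solution with $\alpha\geq1-\frac1{9n}$ is real analytic on a dense open set. We do not settle either question for arbitrary continuous viscosity solutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and let $\Omega\subset\R^n$ be open and connected. We study viscosity solutions of
\begin{equation}\label{eq:main}
 F(D^2u):=\sum_{i=1}^n\arctan\lambda_i(D^2u)=\psi(x,u,Du)\quad\text{in }\Omega.
\end{equation}
For $\psi$ equal to a constant $\Theta$, this is the special Lagrangian equation. The ellipticity of $F$ degenerates as the Hessian grows, so the uniformly elliptic theory leaves two basic questions unanswered. Must two ordered solutions that touch coincide? Must a solution be smooth anywhere? We answer both affirmatively in a range of H\"older classes below $C^{1,1}$, with no convexity assumption and no restriction on the size of the phase.

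\begin{theorem}\label{thm:SC}
Let $\psi$ be locally Lipschitz on $\Omega\times\R\times\R^n$. Let $u\leq v$ be a viscosity subsolution and a viscosity supersolution of \eqref{eq:main}, one of which belongs to $C^{1,\alpha}_{\rm loc}(\Omega)$ with
\[
 1-\frac1{3n}<\alpha\leq1 .
\]
Then either $u<v$ in $\Omega$ or $u\equiv v$.

In particular, if $\Omega$ is bounded and $\psi$ is nondecreasing in its second variable, a solution in $C^{1,\alpha}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ is the only viscosity solution in $C(\overline\Omega)$ with its boundary values.
\end{theorem}

\begin{theorem}\label{thm:reg}
Let $\Theta$ be a constant and let $u\in C^{1,\alpha}_{\rm loc}(\Omega)$ be a viscosity solution of $F(D^2u)=\Theta$. If $\alpha\geq1-\frac1{9n}$, then $u$ is real analytic on a dense open subset of $\Omega$.

More generally, this holds for $\frac12<\alpha\leq1$ whenever the gradient graph of $u$ has, locally, upper Minkowski dimension less than $n+\frac18\left(2-\frac1\alpha\right)$.
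\end{theorem}

These are partial answers. Our proofs use the H\"older continuity of the gradient in an essential way, and we neither prove nor disprove the two statements for merely continuous solutions. We do not claim that the exponents are optimal.

The special Lagrangian equation goes back to Harvey-Lawson \cite{HL82}, who showed that the gradient graphs of its smooth solutions minimize volume. They later solved the Dirichlet problem in the viscosity sense for every phase \cite{HL09}. Viscosity solutions are analytic if $|\Theta|\geq(n-2)\frac\pi2$, by the estimates of Wang-Yuan \cite{WY14}, or if they are convex, by Chen-Shankar-Yuan \cite{CSY}.

In the subcritical range $|\Theta|<(n-2)\frac\pi2$, singularities occur. Nadirashvili-Vl\u{a}du\c{t} \cite{NV} and Wang-Yuan \cite{WY13} found $C^{1,\alpha}$ solutions with unbounded Hessian. Mooney-Savin \cite{MS} found Lipschitz solutions whose gradient graphs are not minimal, so the regularity theory of minimal submanifolds cannot simply be applied to viscosity solutions. Fan \cite{Fan} recently proved minimality for semiconvex $W^{2,1}$ solutions in dimension three and suggested that $C^1$ regularity may suffice. Interior gradient estimates fail by Fan-Li-Wang \cite{FLW}, although they hold for small height in dimension three by Li-Wei \cite{LW}.

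By Savin's small perturbation theorem \cite{Savin}, a solution is analytic near any point where it is twice differentiable. Thus semiconvex solutions, and in particular $C^{1,1}$ solutions, are analytic off a closed null set. A $C^{1,\alpha}$ function with $\alpha<1$ need not be twice differentiable anywhere, so such points must be produced by the equation. For uniformly elliptic equations this was done by Trudinger \cite{Tru} and, in a sharper form, by Armstrong-Silvestre-Smart \cite{ASS}.

The situation for strong comparison is similar. For locally strictly elliptic equations, it was proved by Caffarelli-Li-Nirenberg \cite{CLN} when one function is $C^2$, and by Li-Nguyen-Wang \cite{LNW} when one function is $C^{1,1}$. In both cases the Hessian of that function is bounded. For either question, we know of no earlier result that covers all dimensions and phases in a H\"older class below $C^{1,1}$.

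For variable phase, even weak comparison is delicate. It holds for continuous $\psi(x)$ avoiding the values $(n-2k)\frac\pi2$, by Cirant-Payne \cite{CP}; see also \cite{HL21}. Without this restriction, Brustad \cite{Bru} showed that comparison can fail, and Bhattacharya-Ogden \cite{BO} showed that uniqueness can fail. Theorem~\ref{thm:SC} allows the phase to cross these values. Using the cusp construction of \cite{BO}, we show in Proposition~\ref{prop:example} that it does not extend to all H\"older phases.

\subsection*{Outline of the Proof}
Both arguments use the convex function
\[
 W(a,b)=\max_x\Big(a\cdot x+b\cdot Du(x)-\frac\Lambda2|x|^2\Big),
\]
where $x$ ranges over the set on which $u$ and $v$ touch. Doubling the variables shows that $n$ of the $2n$ eigenvalues of $D^2W$ are bounded below, with no loss from the degeneracy of $F$. This gives a lower bound for the number of small balls needed to cover parts of the gradient graph. At a boundary point of the touching set, the bound contradicts the H\"older continuity of $Du$.

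For regularity we take $u=v$. The same bound yields a point that is nearly maximizing for an $n$-dimensional disc of parameters $(a,b)$. A rank-one computation yields a whole segment that is nearly maximizing on average. After a quadratic polynomial is subtracted, $u$ is almost monotone in a cone of directions and has almost equal values at the ends of the segment. It is therefore flat near the midpoint, and Savin's theorem applies.

Several ingredients have precedents. The perturbations in the doubling arguments are in the spirit of Korevaar \cite{Kor} and Ishii-Lions \cite{IL}. Maximum principles and contact set estimates for closed sets of higher codimension appear in White \cite{White}, Savin \cite{SavinMSS}, and Santilli \cite{San}. Touching $Du$ by paraboloids in order to apply \cite{Savin} is the strategy of \cite{ASS}. The last step resembles the two-sided estimate along calibrated curves in weak KAM theory \cite{Fathi}.

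\subsection*{Organization}
Section~\ref{sec:prelim} contains the matrix inequalities and the form of Savin's theorem that we need. Theorem~\ref{thm:SC} is proved in Section~\ref{sec:SC}, and Theorem~\ref{thm:reg} in Section~\ref{sec:reg}.

\section{Preliminaries}\label{sec:prelim}

The operator $F$ is odd and increasing, and $|F(X)-F(Y)|\leq n\|X-Y\|$ in the operator norm. The letters $C$ and $c$ denote positive constants that may change from line to line.

\begin{definition}
An upper semicontinuous function $u\colon\Omega\to\R$ is a viscosity subsolution of \eqref{eq:main} if
\[
 F(D^2\varphi(x))\geq\psi(x,u(x),D\varphi(x))
\]
for every $\varphi\in C^2$ and every local maximum point $x$ of $u-\varphi$. Supersolutions are lower semicontinuous and satisfy the opposite inequality at local minimum points. A solution has both properties.
\end{definition}

We use the theorem on sums in the following form.

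\begin{lemma}\label{lem:sums}
Let $u$ be a subsolution, $v$ a supersolution, and $\Phi\in C^2$. Suppose that $u(x)-v(y)-\Phi(x,y)$ has a local maximum at $(x,y)$. For every $\delta>0$ there are symmetric matrices $X,Y$ with $\operatorname{diag}(X,-Y)<D^2\Phi(x,y)$ and
\[
 F(Y)-F(X)\leq\psi(y,v(y),-D_y\Phi)-\psi(x,u(x),D_x\Phi)+\delta .
\]
\end{lemma}

\begin{proof}
For any $\varepsilon>0$, \cite[Theorem 3.2]{CIL} provides matrices satisfying the last inequality with $\delta=0$ and $\operatorname{diag}(X,-Y)\leq D^2\Phi+\varepsilon I$. Replace them by $X-2\varepsilon I$ and $Y+2\varepsilon I$.
\end{proof}

The next two lemmas bound $F(Y)-F(X)$ from below, independently of the size of $X$ and $Y$. For a quadratic form $\cH$ on $\R^{2n}$, let $\mu(\cH)$ be the sum of its $n$ smallest eigenvalues. This is the least trace of $\cH$ on an $n$-plane.

\begin{lemma}\label{lem:flow}
Let $\cH(\eta,q)=\ip{H_0\eta}{\eta}+2\ip{H_1\eta}{q}+\ip{H_2q}{q}$, with $H_0,H_2$ symmetric and $H_2>0$, and put
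\[
 \ell(\eta,w)=\sup_q\big(2\ip qw-\cH(\eta,q)\big).
\]
Let $\tau>0$ be small, depending on $\cH$. If $X,Y$ are symmetric and
\begin{equation}\label{eq:flow-hyp}
 \ip{X\xi}{\xi}-\ip{Y\eta}{\eta}<\tau\,\ell\Big(\eta,\frac{\xi-\eta}{\tau}\Big)
 \qquad\text{for all }(\xi,\eta)\neq0,
\end{equation}
then $F(Y)-F(X)\geq\tau\mu(\cH)-C_{\cH}\tau^2$, where $C_{\cH}$ depends only on $\cH$.
\end{lemma}

\begin{proof}
Set $R_s=I+sH_1$. The right-hand side of \eqref{eq:flow-hyp} equals
\[
 \ip{(\tau H_2)^{-1}(\xi-R_\tau\eta)}{\xi-R_\tau\eta}-\tau\ip{H_0\eta}{\eta}.
\]
Taking $\eta=0$ gives $X<(\tau H_2)^{-1}$. For $0\leq s\leq\tau$ we may therefore define the symmetric matrices
\[
 Z_s=X(I-sH_2X)^{-1},\qquad X_s=R_s^TZ_sR_s+sH_0 .
\]
Then $X_0=X$, and maximizing over $\xi$ in \eqref{eq:flow-hyp} gives $X_\tau\leq Y$.

Since $Z_s'=Z_sH_2Z_s$, we have $\ip{X_s'\eta}{\eta}=\cH(\eta,Z_sR_s\eta)$. Moreover,
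\[
 Z_sR_s\eta=R_s^{-T}(X_s\eta-sH_0\eta)=X_s\eta+O\big(s\,|(\eta,X_s\eta)|\big),
\]
with a constant depending only on $\cH$. Choose eigenvectors $\eta_1,\dots,\eta_n$ of $X_s$ such that the vectors $(\eta_j,X_s\eta_j)$ are orthonormal in $\R^{2n}$. Then
\[
 \frac d{ds}F(X_s)=\tr\big((I+X_s^2)^{-1}X_s'\big)
 =\sum_{j=1}^n\ip{X_s'\eta_j}{\eta_j}\geq\mu(\cH)-C_{\cH}s .
\]
Integrate over $[0,\tau]$.
\end{proof}

The second estimate rests on the rank-one phase formula of \cite[Lemma 2.3]{BO}, whose proof we repeat for a general vector.

\begin{lemma}\label{lem:rank-one}
Let $X,Y,E$ be symmetric, let $|e|=1$, and let $\kappa>0$. Suppose that
\[
 \ip{(X-E)(\eta+se)}{\eta+se}-\ip{(Y-E)\eta}{\eta}<-\kappa s^2
 \qquad\text{for all }(\eta,s)\neq0 .
\]
Then
\[
 F(Y)-F(X)\geq\arctan\frac{4\kappa}{(1+\|E\|)^2}.
\]
\end{lemma}

\begin{proof}
Put $f=(X-E)e$ and $k=-f\cdot e-\kappa$. Taking $\eta=0$ shows that $k>0$ and $f\neq0$. Maximizing over $s$ gives $Y\geq X+k^{-1}f\otimes f$. With $R=(X-iI)^{-1}$, the matrix determinant lemma reads
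\[
 \det\big(I+i(X+t\,f\otimes f)\big)=\det(I+iX)\,(1+t\,f^TRf).
\]
Since $\operatorname{Im}f^TRf=|Rf|^2>0$, the last factor stays in the upper half-plane for $t>0$. Following its argument from $t=0$ to $t=1/k$, we obtain
\[
 F(Y)-F(X)\geq\theta:=\Arg(k+f^TRf)\in(0,\pi).
\]
Writing $f=(X-iI)e+(iI-E)e$, we find
\[
 k+f^TRf=-\kappa+(Rf)^T(iI-E)e .
\]
Hence
\[
 \cot\theta\leq\frac{(1+\|E\|)|Rf|-\kappa}{|Rf|^2}\leq\frac{(1+\|E\|)^2}{4\kappa}.\qedhere
\]
\end{proof}

Finally, we recall Savin's theorem \cite[Theorem 1.1]{Savin}. Let $G$ be a nondecreasing function of symmetric matrices with $G(0)=0$, which is $C^2$ and uniformly elliptic in a neighborhood of $0$. Then every viscosity solution of $G(D^2w)=0$ in $B_1$ with $\|w\|_{L^\infty}$ sufficiently small has H\"older continuous second derivatives in $B_{1/2}$. The required smallness depends only on $n$, the neighborhood, and the ellipticity constants and $C^2$ bound of $G$ there. We need to know how this applies near a quadratic polynomial with large Hessian.

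\begin{lemma}\label{lem:flat}
There is $\varepsilon_0=\varepsilon_0(n)>0$ with the following property. Let $Q$ be a quadratic polynomial with Hessian $A$, and set
\[
 N=(I+A^2)^{-1/2},\qquad M=\|N^{-1}\|.
\]
If $u$ is a viscosity solution of $F(D^2u)=\Theta$ near the ellipsoid $\bar x+N\overline{B_s}$, and $|u-Q|\leq\varepsilon_0s^2/M$ on it, then $u$ is analytic near $\bar x$.
\end{lemma}

\begin{proof}
Let $t=1/M\in(0,1]$ and $w(\xi)=Ms^{-2}(u-Q)(\bar x+sN\xi)$. Then $|w|\leq\varepsilon_0$ and $G(D^2w)=0$ in $B_1$, where
\[
 G(Y)=t^{-1}\big(F(A+tN^{-1}YN^{-1})-\Theta\big).
\]
Put $A'=tA$, so that $\|A'\|\leq1$. Since $N^{-2}=(I+iA)(I-iA)$, for $\|Y\|\leq\frac14$ we have
\[
 G(Y)-G(0)=t^{-1}\operatorname{Im}\tr\log\big(I+(A'+itI)Y\big).
\]
Regard $t$ and $A'$ as independent variables. The imaginary part vanishes at $t=0$, so the right-hand side is analytic near the compact set $\{0\leq t\leq1,\ \|A'\|\leq1,\ \|Y\|\leq\frac14\}$. Its differential at $Y=0$ is the trace. Thus, on a neighborhood of $0$ depending only on $n$, the operator $G$ is uniformly elliptic with bounded first and second derivatives, and all the constants depend only on $n$.

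The functions $\pm w-3\varepsilon_0|\xi|^2$ have interior maxima, so $G(-6\varepsilon_0I)\leq0\leq G(6\varepsilon_0I)$. Choose $|\lambda|\leq6\varepsilon_0$ with $G(\lambda I)=0$, and apply Savin's theorem to $w-\frac\lambda2|\xi|^2$ and $G(\,\cdot+\lambda I)$. Analyticity follows from classical elliptic regularity.
\end{proof}

\section{The strong comparison principle}\label{sec:SC}

Let $\psi$ be locally Lipschitz. Suppose that, in a neighborhood of $\overline{B_1}$, $u$ is a $C^1$ subsolution, $v$ is a supersolution, and $u\leq v$. Assume that the compact set
\[
 \cZ=\{x\in\overline{B_1}:u(x)=v(x)\}
\]
is nonempty. Fix $\Lambda>0$. For $\zeta=(a,b)\in\R^n\times\R^n$, define
\begin{equation}\label{eq:W}
 z(x)=(x,Du(x)),\qquad h_\zeta(x)=\zeta\cdot z(x)-\frac\Lambda2|x|^2,\qquad
 W(\zeta)=\max_{\cZ}h_\zeta .
\end{equation}
The function $W$ is convex and Lipschitz. We call $\zeta$ \emph{regular} if $W$ has a second order Taylor expansion at $\zeta$. By Alexandrov's theorem, almost every point is regular. At a regular point the maximizer $x$ in \eqref{eq:W} is unique, and $DW(\zeta)=z(x)$. Let $U$ be the set of those $\zeta$ with $|\zeta|<3$ for which all maximizers lie in the open ball $B_1$.

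\begin{proposition}\label{prop:rank}
There is $c_0>0$, depending only on $n,\Lambda,\psi$, and $u$, such that $D^2W(\zeta_0)$ has at least $n$ eigenvalues greater than or equal to $c_0$ at every regular point $\zeta_0\in U$.
\end{proposition}

\begin{proof}
Let $y_0\in B_1$ be the maximizer for $\zeta_0$. Fix $\varepsilon>0$, put $S=D^2W(\zeta_0)+\varepsilon I$, and let $\varphi$ be the quadratic polynomial with Hessian $S$ that agrees with $W$ to first order at $\zeta_0$. On a small closed ball $\mathcal B$ centered at $\zeta_0$, we have $W<\varphi$ except at $\zeta_0$.

For small $\tau>0$, let $(y_\tau,a_\tau,b_\tau)$ be a maximum point over $\overline{B_1}\times\mathcal B$ of
\[
 \Psi_\tau(y,a,b)=\frac{u(y+\tau b)-v(y)}{\tau}+a\cdot y-\frac\Lambda2|y|^2-\varphi(a,b).
\]
Since $u\in C^1$,
\[
 \Psi_\tau(y,\zeta)=h_\zeta(y)-\varphi(\zeta)-\frac{v(y)-u(y)}\tau+o(1)
\]
uniformly as $\tau\to0$, and $\Psi_\tau(y_0,\zeta_0)=o(1)$. Hence any limit point $(y,\zeta)$ of the maximum points satisfies $y\in\cZ$ and $h_\zeta(y)\geq\varphi(\zeta)$. This forces $(y,\zeta)=(y_0,\zeta_0)$. Consequently the maximum is interior for small $\tau$, and $v(y_\tau)-u(y_\tau)=o(\tau)$.

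The function $\Psi_\tau$ is a strictly concave quadratic in $a$. Eliminating $a$, we see that $u(x)-v(y)-\Phi(x,y)$ has a local maximum at $(x_\tau,y_\tau)$, where $x_\tau=y_\tau+\tau b_\tau$ and
\[
 \Phi(x,y)=\tau L\Big(y,\frac{x-y}\tau\Big),\qquad
 L(y,b)=\frac\Lambda2|y|^2+\min_{a\in\R^n}\big(\varphi(a,b)-a\cdot y\big).
\]
By Legendre duality, the Hessian of the quadratic polynomial $L$ is the form $\ell$ of Lemma~\ref{lem:flow} for
\[
 \cH(\eta,q)=\ip{S^{-1}(\eta,q)}{(\eta,q)}-\Lambda|\eta|^2 .
\]

At $(x_\tau,y_\tau)$ we have $D_x\Phi=Du(x_\tau)$ and $D_x\Phi+D_y\Phi=\tau(\Lambda y_\tau-a_\tau)$. Thus, for small $\tau$, the two arguments of $\psi$ in Lemma~\ref{lem:sums} lie in a fixed compact set and differ by at most $C\tau$, with $C$ independent of $\zeta_0$ and $\varepsilon$. Lemmas~\ref{lem:sums} and~\ref{lem:flow} give
\[
 \tau\mu(\cH)-C_{\cH}\tau^2\leq C\tau,
\]
and so $\mu(\cH)\leq C$. If $s_n$ is the $n$th largest eigenvalue of $S$, then $\mu(\cH)\geq s_n^{-1}-n\Lambda$. Therefore $s_n\geq(C+n\Lambda)^{-1}$, and we let $\varepsilon\to0$.
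\end{proof}

For $J\subset\{1,\dots,2n\}$ with $n$ elements, let $\pi_J\colon\R^{2n}\to\R^n$ be the corresponding coordinate projection. We write $|\cdot|$ for Lebesgue measure in the relevant dimension.

\begin{lemma}\label{lem:cover}
Let $\cA\subset U$ be a Borel set of regular points such that $DW(\cA)$ is covered by $m$ balls of radius $\rho$. Then
\[
 |\cA|\leq C\,m\rho^n\max_J|\pi_J(\cA)|,
\]
where $C$ depends only on $n$ and $c_0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:rank} and the convexity of $W$, the sum of the principal $n\times n$ minors $\det D_J^2W$ is at least $c_0^n$ on $\cA$. Fix $J$ and restrict $W$ to an $n$-plane on which the complementary coordinates are constant. The restriction is convex. The integral of its pointwise Hessian determinant over the slice of $\cA$ is at most the measure of the gradient image of that slice, which is at most $Cm\rho^n$. By Fubini's theorem,
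\[
 \int_{\cA}\det D_J^2W\leq Cm\rho^n\,|\pi_{J^c}(\cA)| .
\]
Sum over $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SC}]
Replacing $(u,v)$ by $(-v,-u)$ and changing $\psi$ accordingly, we may assume that $u\in C^{1,\alpha}_{\rm loc}$. Suppose that the relatively closed set $\{u=v\}$ is neither empty nor all of $\Omega$. Then some open ball in its complement touches it at a point of $\Omega$.

Rigid motions, subtraction of a common affine function, and the scaling $u\mapsto r^{-2}u(r\,\cdot)$ preserve the class of equations under consideration. We may therefore assume that $\overline{B_1}\subset\Omega$ and
\[
 0\in\cZ,\qquad Du(0)=0,\qquad x_1\leq\tfrac12|x|^2\quad\text{on }\cZ .
\]
Take $\Lambda=4$, write $a=(a_1,a')$, and for small $t>0$ set
\[
 Q_t=\big\{(a,b):1<a_1<2,\ |a'|<t^{1/2},\ |b|<t^{1-\alpha/2}\big\}.
\]
Let $x$ be a maximizer for some $\zeta\in Q_t$. Since $h_\zeta(x)\geq h_\zeta(0)=0$,
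\begin{equation}\label{eq:cap}
 2|x|^2-a_1x_1\leq t^{1/2}|x|+Ct^{1-\alpha/2}|x|^\alpha .
\end{equation}
The left-hand side is at least $|x|^2$, so $|x|\leq Ct^{1/2}$. Returning to \eqref{eq:cap} gives $x_1\geq-Ct$, and hence $|x_1|\leq Ct$. In particular, $Q_t\subset U$ for small $t$.

The region $\{|x|\leq Ct^{1/2},\ |x_1|\leq Ct\}$ is covered by $Ct^{-(n-1)/2}$ cubes of side $t$. The image of each cube under $z$ lies in a ball of radius $Ct^\alpha$. Since $t^{1-\alpha/2}\leq t^{1/2}$, every projection $\pi_J(Q_t)$ has measure at most $Ct^{(n-1)/2}$. Lemma~\ref{lem:cover} yields
\[
 c\,t^{\frac{n-1}2+n-\frac{n\alpha}2}\leq|Q_t|\leq Ct^{n\alpha}.
\]
Letting $t\to0$, we get $3n\alpha\leq3n-1$, contrary to the hypothesis.

For the last assertion, let $u,v\in C(\overline\Omega)$ be distinct solutions with the same boundary values, one of them in $C^{1,\alpha}_{\rm loc}$. Label them so that $m=\max(u-v)>0$. By the monotonicity of $\psi$, the function $u-m$ is a subsolution, and it touches $v$ from below. Thus $u-m\equiv v$, which is false on $\partial\Omega$.
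\end{proof}

We end the section by showing that some regularity of the phase is needed. As in \cite{BO}, a cusp excludes test functions from above and so conceals a singular measure in the Hessian. We spread that measure over a Cantor set to keep the gradient H\"older continuous.

\begin{proposition}\label{prop:example}
For every $\alpha\in(0,1)$ there are a H\"older continuous phase $\psi(x)$ and two viscosity solutions $u\leq v$ of \eqref{eq:main} in $C^{1,\alpha}_{\rm loc}(\R^n)$ with $\{u=v\}=\{x_1\leq0\}$.
\end{proposition}

\begin{proof}
Let $K\subset[0,1]$ be a symmetric self-similar Cantor set of dimension $d\in(\alpha,1)$ with $0\in K$. Let $g\in C^{0,d}(\R)$ be its Cantor function, which vanishes exactly on $(-\infty,0]$. Fix $0<s<1-d$ and put $f=\dist(\cdot,K)^{-s}$. For an interval $I$ and $r\leq|I|\leq1$, the points of $I$ within distance $r$ of $K$ have measure at most $C|I|^dr^{1-d}$. Hence $\int_If\leq C|I|^{1-s}$, and
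\[
 u(x)=\int_0^{x_1}(x_1-t)f(t)\,dt,\qquad v(x)=u(x)+\int_0^{x_1}g(t)\,dt
\]
belong to $C^{1,\alpha}_{\rm loc}$. Where $x_1\notin K$, both are $C^2$ solutions with the H\"older phase
\[
 \psi(x)=\frac\pi2-\arctan\big(\dist(x_1,K)^s\big).
\]
Let $x_1\in K$. Since $f(t)\to+\infty$ as $t\to x_1$ and $g$ is nondecreasing, neither function can be touched from above at $x$ by a $C^2$ function. If $\varphi$ touches either one from below, then $D^2\varphi(x)\leq0$ on $e_1^\perp$. So $D^2\varphi(x)$ has at most one positive eigenvalue, and $F(D^2\varphi(x))\leq\frac\pi2=\psi(x)$.
\end{proof}

\section{Regularity on a dense open set}\label{sec:reg}

In this section $u$ is a $C^1$ viscosity solution of $F(D^2u)=\Theta$ near $\overline{B_1}$. We use \eqref{eq:W} with $v=u$, so that $\cZ=\overline{B_1}$. Let $U_1\supset U_2$ be the open balls in $\R^{2n}$ centered at $(0,e_1)$ with radii $\frac12$ and $\frac14$. Fix $\Lambda$ so large that
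\begin{equation}\label{eq:localize}
 h_\zeta(x)\leq W(\zeta)-1\qquad\text{for }\zeta\in U_1,\quad\tfrac14\leq|x|\leq1 .
\end{equation}
Then $U_1\subset U$. Define the deficit
\[
 d_\zeta(x)=W(\zeta)-h_\zeta(x)\geq0,\qquad x\in\overline{B_1}.
\]
Constants may now depend on $u$ and $\Lambda$, but not on $\zeta\in U_1$ or on the small parameter $\tau$.

\begin{proposition}\label{prop:segment}
There is $\tau_0>0$ such that, for every $\zeta=(a,b)\in U_1$ and $0<\tau<\tau_0$, some $y\in B_{1/2}$ satisfies
\begin{gather}
 \int_0^\tau d_\zeta(y+sb)\,ds\leq C\tau^3,\qquad
 d_\zeta(y)=d_\zeta(y+\tau b)\leq C\tau^2,\label{eq:segment}\\
 z(y+\tau b)-z(y)=\tau(b,\Lambda y-a)+O(\tau^2).\label{eq:chord}
\end{gather}
\end{proposition}

\begin{proof}
Let $e=b/|b|$. Integrating along $e$, choose a cubic polynomial $\phi$, with coefficients bounded independently of $\zeta$, such that $b\cdot D\phi=\frac\Lambda2|x|^2-a\cdot x$. For small $t\geq0$, set
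\[
 m(t)=\max_{|y|\leq1/2}\int_0^th_\zeta(y+sb)\,ds
 =\max_{|y|\leq1/2}\big((u-\phi)(y+tb)-(u-\phi)(y)\big).
\]
Then $m$ is continuous, $m(0)=0$, and $m(t)/t\to W(\zeta)$ as $t\to0$, uniformly in $\zeta$. By \eqref{eq:localize}, all maximizers lie in $B_{1/2}$ when $0<t<\tau_0$ and $\tau_0$ is small.

We claim that $m(t)+C_1t^3$ is convex on $[0,\tau_0)$ for some constant $C_1$, after decreasing $\tau_0$. It suffices to show that $\chi''(t_0)\geq-Ct_0$ whenever $\chi\in C^2$ touches $m$ from above at $t_0\in(0,\tau_0)$. We may assume that $\kappa:=-\chi''(t_0)/|b|^2>0$. Let $y_0$ be a maximizer for $t_0$, put $x_0=y_0+t_0b$, and define
\begin{align*}
 \Phi_k(x,y)={}&\phi(x)-\phi(y)+\chi\Big(\frac{e\cdot(x-y)}{|b|}\Big)\\
 &+k|(x-y)^\perp|^2+|x-x_0|^4+|y-y_0|^4,
\end{align*}
where $\perp$ denotes the component orthogonal to $e$. On $\{(x-y)^\perp=0\}$, the function $u(x)-u(y)-\Phi_k$ is independent of $k$ and has a strict local maximum at $(x_0,y_0)$. It therefore has unconstrained local maximum points converging to $(x_0,y_0)$ as $k\to\infty$.

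At these points, Lemma~\ref{lem:sums} gives $X,Y$ with $F(Y)-F(X)\leq1/k$ and
\[
 \ip{(X-E_1)(\eta+se)}{\eta+se}-\ip{(Y-E_2)\eta}{\eta}<-\kappa_ks^2
 \qquad\text{for }(\eta,s)\neq0,
\]
where $E_1\to D^2\phi(x_0)$, $E_2\to D^2\phi(y_0)$, and $\kappa_k\to\kappa$. Apply Lemma~\ref{lem:rank-one} to $X-E_1+E_2$, $Y$, and $E_2$, and let $k\to\infty$. This gives
\[
 \arctan(c\kappa)\leq n\|D^2\phi(x_0)-D^2\phi(y_0)\|\leq Ct_0 .
\]
For small $\tau_0$ it follows that $\kappa\leq Ct_0$, which proves the claim.

Now let $y$ be a maximizer for $t=\tau$. The convex function $m(t)+C_1t^3$ has right derivative $W(\zeta)$ at $0$. Thus $m(\tau)\geq\tau W(\zeta)-C_1\tau^3$, which is the first inequality in \eqref{eq:segment}. The function $t\mapsto\int_0^th_\zeta(y+sb)\,ds+C_1t^3$ touches $m(t)+C_1t^3$ from below at $\tau$, so its derivative there is a subgradient. Hence
\[
 h_\zeta(y+\tau b)+3C_1\tau^2\geq W(\zeta).
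\]
Finally, the first order condition in $y$ is $D(u-\phi)(y+\tau b)=D(u-\phi)(y)$. Its inner product with $b$ gives $h_\zeta(y+\tau b)=h_\zeta(y)$, which completes \eqref{eq:segment}. It also gives
\[
 Du(y+\tau b)-Du(y)=\int_0^\tau\big(\Lambda(y+sb)-a\big)\,ds,
\]
and \eqref{eq:chord} follows.
\end{proof}

\begin{proposition}\label{prop:point}
Suppose in addition that $u\in C^{1,\alpha}(\overline{B_1})$ with $\frac12<\alpha\leq1$, and let $0<8\varepsilon<2-\frac1\alpha$. If $z(\overline{B_1})$ can be covered by $C\rho^{-n-\varepsilon}$ balls of radius $\rho$ for all small $\rho$, then $u$ is analytic near some point of $B_1$.
\end{proposition}

\begin{proof}
For small $\tau>0$, and a constant $c_1\in(0,1)$ chosen in Step 1, put
\[
 \beta=c_1\tau^{2\varepsilon},\qquad \sigma=\tau^{\frac1\alpha-1},\qquad
 r=\frac{\tau^2}\beta,\qquad \gamma=\frac\tau{\beta^2}.
\]
Then $\beta,\sigma\leq1$ and $\tau^2\leq r\leq\gamma\tau$. The assumption on $\varepsilon$ gives
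\begin{equation}\label{eq:small}
 \frac r{\sigma\tau}\leq\frac\gamma\sigma\leq\frac\gamma{\sigma\beta^2}
 =c_1^{-4}\tau^{2-\frac1\alpha-8\varepsilon}\longrightarrow0\qquad\text{as }\tau\to0 .
\end{equation}

\smallskip
\noindent\emph{Step 1: a disc of parameters with a common near-maximizer.}
For $K$ large enough, there is a Borel set $\mathcal G\subset U_2$ of positive measure, consisting of regular points, such that
\begin{equation}\label{eq:good}
 W(\zeta+\theta)\leq W(\zeta)+DW(\zeta)\cdot\theta+K|\theta|^2
 \qquad\text{for }\zeta\in\mathcal G,\ \theta\in\R^{2n}.
\end{equation}
Use the covering hypothesis with $\rho=\tau^2$. There is a Borel set $\cA\subset\mathcal G$ with $|\cA|\geq c\tau^{2n+2\varepsilon}$ whose image under $DW$ lies in a single ball of radius $\tau^2$. By Lemma~\ref{lem:cover}, $|\pi_J(\cA)|\geq c\tau^{2\varepsilon}$ for some $J$.

A bounded subset of $\R^n$ of measure $V>0$ contains the vertices of a simplex of volume at least $c(n)V$, as one sees by choosing a simplex of nearly maximal volume. Hence $\cA$ contains the vertices of an $n$-simplex $\Delta\subset U_2$ of $n$-volume at least $c\tau^{2\varepsilon}$. Since its diameter is at most $1$, we can fix $c_1$ so that $\Delta$ contains an $n$-disc of radius $2\beta$. Let $\zeta_0$ be the center of this disc, and let $\Delta'$ be the concentric disc of radius $\beta$. Let $\Pi$ be the linear $n$-plane parallel to $\Delta$, and $P$ the orthogonal projection onto $\Pi$.

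Choose $z_0=z(x_0)\in DW(\cA)$, and note that $|x_0|<\frac14$. By \eqref{eq:good}, $d_{\zeta+\theta}(x_0)\leq C\tau^2$ for $\zeta\in\cA$ and $|\theta|\leq2\tau$. The deficit is convex in the parameter, so
\begin{equation}\label{eq:near}
 0\leq d_{\zeta}(x_0)\leq C\tau^2\qquad\text{whenever }\dist(\zeta,\Delta)\leq2\tau .
\end{equation}
We combine this with the identity
\begin{equation}\label{eq:shift}
 d_{\zeta+\theta}(x)-d_{\zeta+\theta}(x_0)=d_\zeta(x)-d_\zeta(x_0)-\theta\cdot(z(x)-z_0).
\end{equation}
Take $\zeta\in\Delta'$ and $\theta=\theta_1+\theta_2$, with $\theta_1\in\Pi$, $|\theta_1|\leq\beta$, and $|\theta_2|\leq2\tau$. Using $d_{\zeta+\theta}(x)\geq0$ and maximizing over $\theta$, we obtain
\begin{equation}\label{eq:cone}
 \beta|P(z(x)-z_0)|+2\tau|z(x)-z_0|\leq d_\zeta(x)+C\tau^2
 \qquad\text{for }\zeta\in\Delta',\ x\in\overline{B_1}.
\end{equation}

\smallskip
\noindent\emph{Step 2: the plane $\Pi^\perp$ is a graph.}
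We show that
\begin{equation}\label{eq:graph}
 |\omega_x|\geq c\sigma\qquad\text{for every unit vector }\omega=(\omega_x,\omega_p)\in\Pi^\perp .
\end{equation}
Let $\mathcal S$ be the image under $DW$ of the regular points within distance $\tau$ of $\zeta_0$. If $z(x)\in\mathcal S$, then \eqref{eq:near} and \eqref{eq:shift} give $d_{\zeta_0}(x)\leq\tau|z(x)-z_0|+C\tau^2$. By \eqref{eq:cone},
\begin{equation}\label{eq:slab}
 |z(x)-z_0|\leq C\tau,\qquad |P(z(x)-z_0)|\leq Cr .
\end{equation}
Thus $\mathcal S$ is covered by $C(\tau/r)^{n-1}$ tubes of radius $r$ parallel to $\omega$. Let $l$ be the largest diameter of the part of $\mathcal S$ in one tube. Then $\mathcal S$ is covered by $C(\tau/r)^{n-1}(1+l/r)$ balls of radius $r$, and Lemma~\ref{lem:cover} gives
\[
 \tau^{2n}\leq C\Big(\frac\tau r\Big)^{n-1}\Big(1+\frac lr\Big)r^n\tau^n=C\tau^{2n-1}(r+l).
\]
Since $r=o(\tau)$, we have $l\geq c\tau$. Hence one tube contains two points $z(x),z(x')$ of $\mathcal S$ with
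\[
 c\tau\leq|z(x)-z(x')|\leq C|x-x'|^\alpha,\qquad |x-x'|\leq C\tau|\omega_x|+2r .
\]
So $c\sigma\tau\leq C\tau|\omega_x|+2r$, and \eqref{eq:graph} follows from \eqref{eq:small}.

\smallskip
\noindent\emph{Step 3: the plane is almost Lagrangian.}
For $\zeta=(a,b)\in\Delta'$, put $V_\zeta=(b,\Lambda x_0-a)$, and let $y$ be given by Proposition~\ref{prop:segment}. By \eqref{eq:segment} and \eqref{eq:cone}, both $y$ and $y+\tau b$ satisfy \eqref{eq:slab}. In particular $|y-x_0|\leq C\tau$, and \eqref{eq:chord} gives
\begin{equation}\label{eq:tangent}
 |PV_\zeta|\leq Cr/\tau=C\beta\gamma .
\end{equation}
Let $\mathcal J(a,b)=(b,-a)$. Since $V_{\zeta_0+\theta}-V_{\zeta_0}=\mathcal J\theta$, it follows that $|P\mathcal J\theta|\leq C\gamma|\theta|$ for all $\theta\in\Pi$.

Identify $\R^{2n}$ with $\mathbb C^n$, and let the columns of the complex matrix $T$ be a real orthonormal basis of $\Pi$. The last inequality says that $T^*T=I+O(\gamma)$. The real span of the columns of the unitary matrix $T(T^*T)^{-1/2}$ is therefore a Lagrangian plane whose orthogonal projection $P'$ satisfies
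\begin{equation}\label{eq:close}
 \|P-P'\|\leq C\gamma .
\end{equation}
The plane $\ker P'$ is also Lagrangian. Because $\gamma=o(\sigma)$, its unit vectors satisfy \eqref{eq:graph} with a smaller constant. Thus $\ker P'$ is the graph of a symmetric matrix $A$, and with $N=(I+A^2)^{-1/2}$ we have
\[
 M:=\|N^{-1}\|\leq C/\sigma,\qquad M\gamma\longrightarrow0 .
\]
For all $(\xi,q)\in\R^{2n}$,
\begin{equation}\label{eq:norms}
 |P'(\xi,q)|=|N(q-A\xi)|,\qquad
 \big|\,|(\xi,q)|-|N^{-1}\xi|\,\big|\leq M|P'(\xi,q)| .
\end{equation}

\smallskip
\noindent\emph{Step 4: flatness.}
From now on $\zeta_0=(a,b)$, $d=d_{\zeta_0}$, and $y$ is the point of Proposition~\ref{prop:segment} for $\zeta_0$. By \eqref{eq:slab}, \eqref{eq:close}, and \eqref{eq:norms}, there is a constant $C_2$ such that $|N^{-1}(x-x_0)|\leq C_2\tau$ for $x=y$ and $x=y+\tau b$. Define
\begin{gather*}
 \cE=\{x:|N^{-1}(x-x_0)|\leq(C_2+1)\tau\}\subset B_1,\\
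 w(x)=u(x)-Du(x_0)\cdot(x-x_0)-\tfrac12\ip{A(x-x_0)}{x-x_0}.
\end{gather*}
For $x\in\cE$, \eqref{eq:close} and \eqref{eq:norms} give
\[
 |NDw|=|P'(z-z_0)|\leq|P(z-z_0)|+C\gamma\big(\tau+M|NDw|\big).
\]
The last term can be absorbed for small $\tau$. By \eqref{eq:cone},
\begin{equation}\label{eq:gradient}
 \tfrac\beta2|NDw|\leq d+C\gamma\tau\qquad\text{in }\cE .
\end{equation}
On the other hand, the definition of $d$ reads
\[
 d(x)+b\cdot Dw(x)=d(x_0)+(\Lambda x_0-a-Ab)\cdot(x-x_0)+\tfrac\Lambda2|x-x_0|^2 .
\]
Here $|N(\Lambda x_0-a-Ab)|=|P'V_{\zeta_0}|\leq C\gamma$ by \eqref{eq:tangent} and \eqref{eq:close}. Together with \eqref{eq:near}, this shows that $|d+b\cdot Dw|\leq C\gamma\tau$ in $\cE$. Combining this first with \eqref{eq:gradient} and then with \eqref{eq:segment}, we find
\begin{gather}
 b\cdot Dw+\tfrac\beta2|NDw|\leq C\gamma\tau\qquad\text{in }\cE,\label{eq:monotone}\\
 w(y+\tau b)-w(y)\geq-C\gamma\tau^2 .\label{eq:ends}
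\end{gather}

Put $\bar x=y+\frac\tau2b$ and $s=\frac14\beta\tau$. Let $x=\bar x+N\xi$ with $|\xi|\leq s$, so that $x\in\cE$. The vectors $x-y$ and $y+\tau b-x$ both have the form $\frac\tau2(b+N\xi')$ with $|\xi'|\leq\frac\beta2$. Integrating \eqref{eq:monotone} along these two segments in the convex set $\cE$ gives
\[
 w(y+\tau b)-C\gamma\tau^2\leq w(x)\leq w(y)+C\gamma\tau^2 .
\]
By \eqref{eq:ends}, $|w-w(y)|\leq C\gamma\tau^2$ on $\bar x+N\overline{B_s}$. Finally, \eqref{eq:small} gives
\[
 \frac{M\gamma\tau^2}{s^2}\leq\frac{C\gamma}{\sigma\beta^2}\longrightarrow0 .
\]
For small $\tau$, Lemma~\ref{lem:flat} shows that $u$ is analytic near $\bar x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
The set of points near which $u$ is analytic is open. Under the dimension hypothesis, Proposition~\ref{prop:point} applies to $r^{-2}u(x_0+r\,\cdot)$ for every $x_0\in\Omega$ and every small $r>0$. So this set is also dense.

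It remains to verify the dimension hypothesis when $1-\frac1{9n}\leq\alpha\leq1$. Over a cube of side $\rho$, the gradient varies by at most $C\rho^\alpha$, so the gradient graph is covered by $C\rho^{-n(1-\alpha)}$ balls of radius $\rho$. Its upper Minkowski dimension is therefore locally at most $n+n(1-\alpha)\leq n+\frac19$. Since $n\geq2$, we have $\alpha\geq\frac{17}{18}$, and hence
\[
 \frac18\Big(2-\frac1\alpha\Big)\geq\frac2{17}>\frac19 .\qedhere
\]
\end{proof}

\end{document}
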